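\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\prof}{\textsf{profit}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{Private Learning beyond Bilateral Trade:\\ A Trichotomy with Tight Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

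\begin{document}
\maketitle

\begin{abstract}
A broker who serves strategic agents would like to learn the profit-maximizing truthful mechanism from samples of their valuations, without exposing those samples. For arbitrarily correlated valuations, this task has been understood only in trades between two parties, and only up to logarithmic factors. We determine in which single-parameter markets the optimal mechanism can be learned to additive error $\alpha$, and at what rate.

There are three cases. In a trade between two parties, the sample complexity over all distributions is $\Theta(\alpha^{-2}\log^{3/2}(1/\alpha))$. Consequently, the minimax regret of profit maximization in bilateral trade is $\Theta(\sqrt T\log^{3/4}T)$. In a trade that needs the consent of $k\ge3$ parties, no distribution-free guarantee exists, and the sample complexity of $\eps$-differentially private learning over $\sigma$-smooth distributions is $\Theta(1/(\eps\sigma^{k-2}\alpha^k))$. In every other market, including auctions and double auctions with several buyers, no finite number of samples suffices, even with smoothness and without privacy.

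The last obstruction disappears for a natural benchmark. In every market, we give a polynomial-time private learner that competes with all mechanisms whose allocation is monotone in each bid.
\end{abstract}

\section{Introduction}

Bilateral trade is the smallest market in which a broker stands between strategic agents \cite{MS83}. A recent line of work asks whether the broker can learn the best mechanism from samples when the agents' valuations are arbitrarily correlated. The benchmark is the largest expected profit of any mechanism that is dominant-strategy incentive compatible (DSIC) and individually rational (IR).

Di Gregorio, D\"utting, Fusco and Schwiegelshohn \cite{DDFS25} showed that $\tilde O(1/\alpha^2)$ samples suffice to come within $\alpha$ of this benchmark, and that $\Omega(1/\alpha^2)$ are needed. Di Gregorio, Fusco, Leonardi and Schwiegelshohn \cite{DFLS26} then required the learner to be $\eps$-differentially private. They proved that this is impossible in general. They also showed that $\tilde O(1/(\eps\sigma\alpha^2))$ samples suffice if the distribution is $\sigma$-smooth, that is, if its density is at most $1/\sigma$.

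These results stand out because most of the theory of learning optimal mechanisms assumes independent valuations. However, the markets that motivate them usually have more than two participants. Which markets can be learned under correlation? What does smoothness buy there, and what does privacy cost? Even for two agents, it was not known whether the logarithms hidden in $\tilde O(1/\alpha^2)$ are necessary. We answer these questions.

\subsection{Our Results}

Call a market a \emph{$k$-party trade} if the broker must serve all $k$ agents or none. Bilateral trade and joint ads \cite{ABDF24} are two-party trades. A buyer who needs complementary inputs from $k-1$ sellers is a $k$-party trade, and so is a non-excludable public project. Every market with at least two agents falls into one of three classes.
\begin{itemize}
\item \textbf{Two-party trades} can be learned for all distributions. The sample complexity is
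\[
\Theta\!\left(\frac{\log^{3/2}(1/\alpha)}{\alpha^2}\right)\qquad\text{(Theorems~\ref{thm:two-lower} and~\ref{thm:two-upper}).}
\]
\item \textbf{Trades with $k\ge3$ parties} cannot be learned for all distributions, even without privacy. For $\sigma$-smooth distributions, the sample complexity of $\eps$-private learning is
\[
\Theta\!\left(\frac{1}{\eps\,\sigma^{k-2}\,\alpha^{k}}\right)\qquad\text{(Theorems~\ref{thm:k-lower} and~\ref{thm:k-upper}).}
\]
Without privacy, the same formula holds with $\eps=1$.
\item \textbf{All other markets} cannot be learned, even for smooth distributions and without privacy (Theorem~\ref{thm:impossible}).
\end{itemize}

\paragraph{Tightness.} The bounds match up to factors that depend only on the market, for all $\eps\le1$ and all $\alpha,\sigma$ below a constant. For $k\ge3$, privacy thus costs a factor of order $1/\eps$, and allowing $(\eps,\delta)$-privacy with $\delta\le\eps$ does not help. For $k=2$, we improve both the upper and the lower bound of \cite{DDFS25}. It follows that the minimax regret of bilateral trade and of joint ads with i.i.d.\ valuations is $\Theta(\sqrt T\log^{3/4}T)$ (Corollary~\ref{cor:regret}). In particular, regret $O(\sqrt T)$ is unattainable.

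\paragraph{An Efficient Learner for Every Market.} The impossibility in the third class uses prices that oscillate with another agent's bid. Suppose we compete only with mechanisms in which each agent's chance of being served is monotone, in either direction, in each bid. Then $\tilde O(1/(\eps\sigma^{k-1}\alpha^k))$ samples suffice in \emph{every} market, privately and in polynomial time (Theorem~\ref{thm:general}). In a trade, every DSIC mechanism has this form. The profit bound of \cite{DFLS26} is therefore the special case of bilateral trade, up to logarithms.

\paragraph{Scope.} We study profit only, and treat $k$ as a constant. For $k=2$, our tight bound concerns learning without privacy. For $k\ge3$, the learner with the optimal rate takes exponential time, and the efficient one uses a factor $1/\sigma$ more samples.

\subsection{Technical Challenges}

The standard route is to cover the mechanisms by a finite family and prove uniform convergence on it. This cannot handle arbitrary distributions \cite{DDFS25}, and on a uniform grid it gives the wrong power of $\sigma$. The difficulty is that much of the probability can lie close to the boundary of an allocation region.

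\paragraph{Only the Rent Has to Be Covered.} In a trade, the profit of an allocation region $A$ is a difference $\nu(A)-\rho(A)$ of two measures, the surplus and the agents' information rent. The measure $\nu$ can be arbitrarily singular. The measure $\rho$ is more regular, since each of its $k$ terms is spread out along one axis. If $A$ is nearly optimal, then no enlargement of $A$ adds much more surplus than rent. Hence distances in $\rho$ control the variance between good mechanisms, and it is enough to cover the regions in $\rho$.

\paragraph{Adaptive Partitions.} The rent of one agent is controlled by a monotone price function of the other $k-1$ values. We approximate this function on a dyadic partition that is fine only where those values concentrate. The partition depends on the unknown distribution, but it takes no more bits to describe than the prices do. The exponential mechanism can therefore search over all partitions at once. This gives the exponent $k-2$.

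\paragraph{Up-Right Matching.} For $k=2$, all scales contribute equally to the estimation error. The same happens in the planar matching problem of Leighton and Shor \cite{LS89}, and we show that the two problems have the same rate. The upper bound dominates $\rho$ by a product measure. The lower bound starts from a distribution on which all allocation regions inside a square earn the same profit, so that the best region is decided by random fluctuations.

\subsection{Related Works}

\paragraph{Learning in Trade.} The closest works are \cite{DDFS25,DFLS26}. The insight that uniform convergence fails mainly for poor mechanisms is from \cite{DDFS25}, as is the restriction to trades with nonnegative surplus. Our variance inequality is a quantitative form of that insight. Combining the exponential mechanism with chaining follows \cite{DFLS26}, and grids enriched with sample coordinates appear in \cite{ABDF24}. Other recent work treats smooth adversaries \cite{DDFS26}, second-best gains from trade with independent values \cite{SLW26}, and regret with posted prices \cite{BDFL26,CLM26}; see \cite{BCLM26} for regret in multilateral trade. To our knowledge, no sample bounds against all DSIC mechanisms were known for correlated trades with $k\ge3$ parties.

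\paragraph{Learning Auctions.} The sample complexity of auctions has been studied extensively for independent values \cite{CR14,GHZ19,GW21}, and also for graphical models \cite{BCD20}. That unrestricted correlation obstructs learning is a familiar phenomenon \cite{DHN14,BFN24}. Theorem~\ref{thm:impossible} is an elementary argument of this kind, and its role is to locate the boundary exactly. Linear programs for correlated bidders appear in \cite{DFK11}.

\paragraph{Statistical Tools.} Bounding variances by excess risk is a standard localization technique \cite{MN06}. Adaptive dyadic approximation goes back to \cite{BS67}. Entropy bounds for monotone functions, and rates for monotone classification, are in \cite{GW07,KST21}. Our private lower bound is an instance of the private Assouad method \cite{ASZ21}. The exponent $3/4$ comes from \cite{Shor86,RT88,LS89}, and we use Talagrand's treatment of it \cite{Tal14}.

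\section{Preliminaries}

A \emph{market} consists of $k\ge2$ agents, public costs $c_i\in[0,1]$, and a family $\cF\ni\emptyset$ of sets of agents who can be served together. Agent $i$ has a private value $v_i\in[0,1]$ for being served. Serving $S$ generates the surplus $s_S(v)=\sum_{i\in S}(v_i-c_i)$. We assume that some feasible set has positive surplus at $v=(1,\dots,1)$.

A buyer has $c_i=0$. A seller who values her good at $w$ has $v_i=1-w$ and $c_i=1$, and serving her means buying the good. A \emph{$k$-party trade} has $\cF=\{\emptyset,[k]\}$. Bilateral trade has costs $(1,0)$, and joint ads has costs $(0,0)$. Constants hidden in $O,\Omega,\Theta$ and $\lesssim$ depend only on the market.

\subsection{Mechanisms, Surplus and Rent}

A possibly randomized allocation rule is a Borel map $x:[0,1]^k\to\operatorname{conv}(\cF)$, where $x_i(v)$ is the probability of serving $i$. By Myerson's characterization \cite{Mye81}, $x$ can be made DSIC and IR if and only if each $x_i$ is nondecreasing in $v_i$. The most profitable payments then yield
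\begin{equation}\label{eq:profit}
\prof(x,v)=\sum_{i=1}^k\Big[(v_i-c_i)\,x_i(v)-\int_0^{v_i}x_i(t,v_{-i})\,dt\Big].
\end{equation}
The integral is the \emph{rent} of agent $i$. We call such an $x$ a \emph{mechanism}. For a distribution $\cD$ on $[0,1]^k$, let $\opt$ be the supremum of the expected profit over all mechanisms.

In a $k$-party trade, all $x_i$ coincide, so $x$ is nondecreasing in every coordinate. Its superlevel sets are \emph{up-sets}: Borel sets $A$ such that $v\in A$ and $v'\ge v$ imply $v'\in A$. Write $s=s_{[k]}$ and $s^+=\max(s,0)$. For $v\sim\cD$, define the measures
\[
\nu(E)=\E[s^+(v)\one_E(v)],\qquad \rho_i(E)=\E\int_0^{v_i}\one_E(t,v_{-i})\,dt,\qquad \rho=\sum_i\rho_i .
\]
If $\mu_i$ is the law of $v_{-i}$, then
\begin{equation}\label{eq:section}
\rho_i(E)\le\int \big|\{t:(t,y)\in E\}\big|\,d\mu_i(y).
\end{equation}
For an up-set $A$, let
\[
f(A,v)=s^+(v)\one_A(v)-\sum_i\int_0^{v_i}\one_A(t,v_{-i})\,dt\in[-k,k],\qquad \Pi(A)=\E f(A,v)=\nu(A)-\rho(A).
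\]
By \eqref{eq:profit}, a mechanism $x$ earns at most $\int_0^1\Pi(\{x>u\})\,du$. Conversely, trading on $A\cap\{s\ge0\}$ earns at least $\Pi(A)$. Hence $\opt=\sup_A\Pi(A)$, and we may assume that a learner outputs an up-set. Put $\gap(A)=\opt-\Pi(A)$.

The \emph{price} of agent $i$ under $A$ is $p(y)=\inf\{t:(t,y)\in A\}$, where $y=v_{-i}$ and $\inf\emptyset=1$. It is nonincreasing in $y$.

\begin{lemma}\label{lem:variance}
Let $A,B$ be up-sets. If $A\subseteq B$, then $\gap(B)\le\gap(A)+\rho(B\setminus A)$. In general,
\[
\E\big(f(A,v)-f(B,v)\big)^2\le4k\,\big(\rho(A\triangle B)+\gap(A)+\gap(B)\big).
\]
\end{lemma}
\begin{proof}
The first claim holds because $\nu\ge0$. For the second, $A\cup B$ is an up-set, so
\[
\nu(B\setminus A)-\rho(B\setminus A)=\Pi(A\cup B)-\Pi(A)\le\gap(A).
\]
Adding the symmetric inequality gives $\nu(A\triangle B)\le\rho(A\triangle B)+\gap(A)+\gap(B)$. Finally, $|f(A,v)-f(B,v)|$ is at most $2k$, and its mean is at most $\nu(A\triangle B)+\rho(A\triangle B)$.
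\end{proof}

We also use a simple fact on grids. The half-open dyadic cubes of \emph{level} $j$, which have side $2^{-j}$, partition $[0,1]^d$ once the top faces are included. They split into at most $d\,2^{j(d-1)}$ \emph{diagonals}, in each of which the top corner of a cube is the bottom corner of the next. Let $h:[0,1]^d\to[0,1]$ be monotone in each coordinate, and let $\osc(Q)$ be its oscillation on the closure of $Q$. Reflecting axes if necessary and telescoping along the diagonals gives
\begin{equation}\label{eq:osc}
\sum_{Q\text{ of level }j}\osc(Q)\le d\,2^{j(d-1)}.
\end{equation}

\subsection{The Learning Task}

A learner receives $n$ independent samples from $\cD$ and outputs a mechanism. Its \emph{error} is $\opt$ minus the expected profit of its output, averaged over the samples and its own randomness. It is \emph{$\alpha$-optimal} for a family of distributions if its error is at most $\alpha$ on each of them. Standard repetition, followed by (private) selection on fresh samples, turns our upper bounds into guarantees that hold with probability $1-\beta$, at a factor $O(\log(1/\beta))$ in the sample size.

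A distribution is \emph{$\sigma$-smooth} if it has a density bounded by $1/\sigma$. We assume that the learner knows $\sigma$.

A learner is \emph{$(\eps,\delta)$-private} if replacing one sample changes the probability $P$ of any event to at most $e^\eps P+\delta$ \cite{DMNS06}. It is \emph{$\eps$-private} if $\delta=0$. Replacing one sample changes the output law of an $(\eps,\delta)$-private learner by at most $\eps+\delta$ in total variation.

\subsection{A Meta Theorem}

\begin{definition}
A \emph{hierarchy} on a finite pseudometric space $(\cA,\dist)$ is a sequence of partitions $\cP_0,\dots,\cP_J$, each refining the previous one, where $\cP_0=\{\cA\}$ and $\cP_J$ consists of singletons. It comes with numbers $H_0\ge1$ and $H_{j+1}\ge2H_j$ such that $|\cP_j|\le e^{H_j}$. Let $\Delta_j(A)$ be the diameter of the part of $\cP_j$ containing $A$. The \emph{size} and the \emph{length} of the hierarchy are
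\[
H=H_J,\qquad \Gamma=\max_{A\in\cA}\sum_{j<J}\sqrt{H_{j+1}\Delta_j(A)}.
\]
\end{definition}

The following chaining bound is proved in Appendix~\ref{app:chaining}.

\begin{lemma}\label{lem:chaining}
Let $(\cA,\dist)$ have a hierarchy of size $H$ and length $\Gamma$. Let $g:\cA\to[0,\infty)$ be minimized at $A_0$. Suppose that random variables $Z(A)$ satisfy, for all $A,B\in\cA$ and $u\ge1$,
\[
\Prob\left(Z(A)-Z(B)>K\sqrt{\frac{u\,(\dist(A,B)+g(A)+g(B))}{n}}+\frac{Ku}{n}\right)\le e^{-u}.
\]
Then $\E\max_A\big(Z(A)-Z(A_0)-g(A)/2\big)^+\le C_K\,(\Gamma/\sqrt n+H/n)$, where $C_K$ depends only on $K$.
\end{lemma}

Let $\Pi_n(A)$ be the average of $f(A,v)$ over the sample.

\begin{theorem}[Meta Theorem]\label{thm:meta}
Fix a $k$-party trade and a finite family $\cA$ of up-sets, chosen independently of the sample. Suppose that $\cA$ has a hierarchy of size $H$ and length $\Gamma$ for $\dist(A,B)=\rho(A\triangle B)$; the hierarchy may depend on $\cD$. Then a maximizer $\hat A$ of $\Pi_n$ over $\cA$ satisfies
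\[
\E\gap(\hat A)\lesssim\min_{A\in\cA}\gap(A)+\frac{\Gamma}{\sqrt n}+\frac Hn .
\]
Drawing $\hat A\in\cA$ with probability proportional to $\exp(\eps n\Pi_n(A)/4k)$ is $\eps$-private, and satisfies the same bound with an additional term $H/(\eps n)$.
\end{theorem}
\begin{proof}
Let $Z=\Pi_n-\Pi$ and $g=\gap$. By Lemma~\ref{lem:variance} and Bernstein's inequality, Lemma~\ref{lem:chaining} applies. For any output $\hat A$,
\[
\tfrac12\gap(\hat A)=\gap(A_0)+\big[\Pi_n(A_0)-\Pi_n(\hat A)\big]+\big[Z(\hat A)-Z(A_0)-\tfrac12\gap(\hat A)\big].
\]
Lemma~\ref{lem:chaining} bounds the expectation of the last bracket. The first bracket is nonpositive for a maximizer. The randomized choice is the exponential mechanism \cite{MT07} for a score of sensitivity $2k/n$. It is therefore $\eps$-private, and its first bracket has expectation at most $4k\log|\cA|/(\eps n)$.
\end{proof}

\section{Trades with Three or More Parties}

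Throughout this section the market is a $k$-party trade with $k\ge3$. We start with the lower bound, then construct a small family of mechanisms and apply Theorem~\ref{thm:meta} to it.

\subsection{Smoothness Is Necessary, Even without Privacy}

\begin{theorem}\label{thm:k-lower}
There are $\alpha_0,\sigma_0>0$ such that the following holds for $\alpha\le\alpha_0$ and $\sigma\le\sigma_0$. Every learner that is $\alpha$-optimal for $\sigma$-smooth distributions uses $\Omega(\sigma^{-(k-2)}\alpha^{-k})$ samples. If it is $(\eps,\delta)$-private with $\delta\le\eps\le1$, it uses $\Omega(\eps^{-1}\sigma^{-(k-2)}\alpha^{-k})$ samples.
\end{theorem}

Letting $\sigma\to0$ shows that no learner is $\alpha_0$-optimal for all distributions.

\begin{proof}
Let $s_0=s(1,\dots,1)/2$, $\gamma=s_0/(4k)$ and $R=[1-\gamma,1]^k$, so that $s\ge s_0$ on $R$. Fix integers $M\ge1$ and $m\ge4kM$. Cut the first side of $R$ into $2M$ equal intervals and every other side into $m$. Index the resulting cells by $(j,b)\in[2M]\times[m]^{k-1}$, and let $|b|$ be the sum of the entries of $b$. Call a cell
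\begin{itemize}
\item a \emph{test} cell if $j+|b|=m+1$ and $j\le M$;
\item a \emph{base} cell if $j+|b|\ge m+2$ and $|b|\le m$;
\item an \emph{idle} cell if $|b|>m$.
\end{itemize}
For $m/2\le r\le m$, there are $\binom{r-1}{k-2}=\Theta(m^{k-2})$ vectors $b$ with $|b|=r$. So there are $N=\Theta(Mm^{k-2})$ test cells and $\Theta(M^2m^{k-2})$ base cells. Let $w=\Theta(M^{-2}m^{-(k-2)})$ be the reciprocal of their total number.

\emph{The distributions.} Let $\xi$ assign a bit $\xi_T$ to each test cell $T$. The distribution $\cD_\xi$ spreads mass $w$ uniformly on each base cell. For each test cell $T=(j,b)$, it spreads a further mass $w$ on $T$ if $\xi_T=1$, and on the base cell $(2M,b)$ if $\xi_T=0$.

Let $u=\Theta(m/M)$ be $w$ divided by the volume of a cell. Distinct test cells have distinct $b$, so the density $h$ of $\cD_\xi$ is at most $2u\le C_1m/M$ for a constant $C_1$. Choose $m=\lfloor M/(C_1\sigma)\rfloor$, which is at least $4kM$ for $\sigma\le\sigma_0=1/(4kC_1)$. Then every $\cD_\xi$ is $\sigma$-smooth.

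\emph{The cost of a mistake.} Let $A_\xi$ be the union of the base cells, the idle cells and the test cells with $\xi_T=1$. It consists of all cells with $j+|b|\ge m+2$ and some with $j+|b|=m+1$, so it is an up-set. The signed measure $\nu-\rho$ has density
\[
\psi(v)=s^+(v)h(v)-\sum_i\int_{v_i}^1h(t,v_{-i})\,dt .
\]
On $R$ the sum is at most $2k\gamma u=s_0u/2$. Thus $\psi\ge s_0u/2$ on base cells and on test cells with $\xi_T=1$. On idle cells $\psi=0$, since no mass lies above them. Outside $A_\xi$ we have $h=0$, so $\psi\le0$. On a test cell with $\xi_T=0$ we even have $\psi\le-\gamma u/2$, because the base cells above it along the first axis have total length at least $\gamma/2$.

Let $\theta_T$ be the fraction of $T$ covered by the learner's output $\hat A$. Since $\gamma\le s_0$,
\[
\gap(\hat A)\ge\int(\one_{A_\xi}-\one_{\hat A})\,\psi\ge\frac{\gamma w}{2}\sum_T|\xi_T-\theta_T| .
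\]

\emph{Mistakes are unavoidable.} Put $\lambda=1$ for an arbitrary learner and $\lambda=2\eps$ for a private one. If $\xi$ and $\xi'$ differ in one bit, their samples can be coupled to differ in $nw$ positions in expectation. The two output laws are then within $\lambda nw$ in total variation.

Suppose that $\lambda nw\le1/2$, and draw $\xi$ uniformly. Then $\E|\xi_T-\theta_T|\ge1/4$ for every $T$, so the average error is at least $\gamma wN/8=\Omega(1/M)$. For $\alpha\le\alpha_0$, we can choose $M=\Theta(1/\alpha)$ so that this exceeds $\alpha$. An $\alpha$-optimal learner therefore has $n>1/(2\lambda w)=\Omega(\lambda^{-1}M^k\sigma^{-(k-2)})$.
\end{proof}

\subsection{The $\eta$-adaptive Mechanisms}

\begin{lemma}\label{lem:cover}
For $\sigma,\eta\in(0,1]$ there is a family $\cA_\eta$ of up-sets, depending only on $k,\sigma,\eta$, with
\[
\log|\cA_\eta|\lesssim\sigma^{-(k-2)}\eta^{-(k-1)}
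\]
and the following property. For every $\sigma$-smooth $\cD$ and every up-set $A$, some $B\in\cA_\eta$ satisfies $B\supseteq A$ and $\rho(B\setminus A)\le4k^2\eta$.
\end{lemma}
\begin{proof}
Let $d=k-1\ge2$ and fix an agent $i$. The marginal $\mu=\mu_i$ is $\sigma$-smooth on $[0,1]^d$. Let $p$ be the price of $i$ under $A$. We construct a function $q\le p$ that is close to $p$ in $L^1(\mu)$ and has a short description.

\emph{The partition.} Let $J\ge0$ be the least integer with $2^{-J}\le\sigma\eta$. For $0\le j\le J$, put
\[
N_j=\eta^{-1}\,2^{j(d-1)}\,2^{(J-j)/2}.
\]
Since $d\ge2$, these numbers grow geometrically in $j$, so
\[
\textstyle\sum_jN_j\lesssim N_J\lesssim\sigma^{-(d-1)}\eta^{-d}.
\]
Starting from $[0,1]^d$, split a dyadic cube $Q$ of level $j<J$ into its $2^d$ children whenever $\mu(Q)>1/N_j$. At most $N_j$ cubes of level $j$ are split. Every leaf of level $j$ has $\mu(Q)\le1/N_j$. For $j<J$ this is the stopping rule, and for $j=J$ it follows from $\mu(Q)\le2^{-Jd}/\sigma\le1/N_J$.

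\emph{The approximation.} Label each cube $Q$ of the tree by $\ell(Q)=\lfloor p(y_Q)/\eta\rfloor$, where $y_Q$ is its top corner. On each leaf $Q$, set $q=\eta\,\ell(Q)$. There we have $0\le p-q\le\eta+\osc(Q)$. By \eqref{eq:osc},
\[
\int(p-q)\,d\mu\le\eta+\sum_{j\le J}\frac{d\,2^{j(d-1)}}{N_j}=\eta+d\eta\sum_{j\le J}2^{-(J-j)/2}\le4k\eta .
\]

\emph{The description.} If $Q'$ is a child of $Q$, then $0\le\ell(Q')-\ell(Q)\le1+\osc(Q)/\eta$. By \eqref{eq:osc}, these increments, over all children of cubes of level $j$, sum to at most
\[
2^d\big(N_j+d\,2^{j(d-1)}/\eta\big)\lesssim N_j .
\]
Write the label of the root in unary. Then traverse the tree, recording for each cube whether it is split and, below the root, its increment in unary. This string determines $q$ and has length $O(1/\eta+\sum_jN_j)=O(N_J)$. So only $e^{O(N_J)}$ functions $q$ can arise, over all choices of $\cD$ and $A$.

\emph{The up-set.} The function $\bar q(y)=\sup_{y'\ge y}q(y')$ is nonincreasing, and $q\le\bar q\le p$ because $p$ is nonincreasing. Thus $B_i=\{v:v_i\ge\bar q(v_{-i})\}$ is an up-set containing $A$. By \eqref{eq:section}, $\rho_i(B_i\setminus A)\le4k\eta$. The intersection $B=\bigcap_iB_i$ contains $A$ and satisfies $\rho(B\setminus A)\le\sum_i\rho_i(B_i\setminus A)\le4k^2\eta$. Let $\cA_\eta$ consist of all intersections that arise in this way.
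\end{proof}

\subsection{An Optimal $\eps$-private Algorithm}

\begin{theorem}\label{thm:k-upper}
For $\alpha,\sigma,\eps\in(0,1]$, there is an $\eps$-private learner that is $\alpha$-optimal for $\sigma$-smooth distributions and uses $O(\eps^{-1}\sigma^{-(k-2)}\alpha^{-k})$ samples.
\end{theorem}
\begin{proof}
Let $\eta=2^{-J}$ with $J\ge1$, and run the exponential mechanism of Theorem~\ref{thm:meta} on $\cA=\cA_\eta$. Lemmas~\ref{lem:variance} and~\ref{lem:cover} give $\min_{A\in\cA}\gap(A)\lesssim\eta$.

For each $A\in\cA$ and $1\le l<J$, fix an approximation of $A$ in $\cA_{2^{-l}}$ as in Lemma~\ref{lem:cover}. For $j<J$, let $\cP_j$ group the sets that have the same approximations for all $l\le j$. Let $\cP_J$ consist of singletons. This is a hierarchy with $H_j=C\sigma^{-(k-2)}2^{j(k-1)}$ for a constant $C$.

If $A$ and $A'$ share the approximation $B$, then $\rho(A\triangle A')\le\rho(B\setminus A)+\rho(B\setminus A')$. Hence $\Delta_j\lesssim2^{-j}$; for $j=0$ this holds because $\rho$ has total mass at most $k$. Since $k\ge3$, the sum defining the length is geometric:
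\[
\Gamma\lesssim\sum_{j<J}\sqrt{\sigma^{-(k-2)}2^{j(k-2)}}\lesssim\sqrt{\eta H}.
\]
By Theorem~\ref{thm:meta}, the error is $O\big(\eta+\sqrt{\eta H/n}+H/(\eps n)\big)$. This is $O(\eta)$ once $n\ge H/(\eps\eta)=C\eps^{-1}\sigma^{-(k-2)}\eta^{-k}$. Take $\eta$ to be a small constant multiple of $\alpha$.
\end{proof}

\section{Trades with Two Parties}

We now fix a two-party trade and allow all distributions on $[0,1]^2$. We show that the best possible error with $n$ samples has order $n^{-1/2}\log^{3/4}n$. Inverting this rate gives the sample complexity $\Theta(\alpha^{-2}\log^{3/2}(1/\alpha))$.

\subsection{The Logarithm Is Necessary}

We use the up-right matching theorem. Its lower bound is due to Shor \cite{Shor86}, and its upper bound to Leighton and Shor \cite{LS89} and to Rhee and Talagrand \cite{RT88}.

\begin{proposition}\label{prop:matching}
Let $L$ be the uniform distribution on a square, and let $z_1,\dots,z_r$ be independent samples from $L$, with $r\ge2$. Then, with the supremum taken over up-sets,
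\[
\E\sup_A\sum_{j\le r}\big(\one_A(z_j)-L(A)\big)=\Theta\big(\sqrt r\log^{3/4}r\big).
\]
\end{proposition}

The theorem is usually stated for points with independent random signs: a maximum up-right matching of minus points to plus points leaves $\Theta(\sqrt r\log^{3/4}r)$ points unmatched in expectation. By Hall's theorem, the number of unmatched minus points is the largest excess of minus over plus points in an up-set. Symmetrization then gives the form above. Its two one-sided versions have the same law, by complementation and reflection.

\begin{theorem}\label{thm:two-lower}
For every learner that uses $n\ge2$ samples, there is a distribution on which its error is $\Omega(n^{-1/2}\log^{3/4}n)$.
\end{theorem}
\begin{proof}
Choose $\ell\in(0,1)$ with $s_0=s(\ell,\ell)>0$. Let $R=[\ell,1]^2$, and let $L$ be uniform on $R$.

\emph{A distribution on which all regions tie.} Draw a point with density $2s_0/s(v)^3$ on $[\ell,\infty)^2$ and cap both coordinates at $1$. The result lies above a given $z\in R$ with probability $s_0/s(z)$. Let $\cD_0$ be the equal mixture of this law and a point mass at the origin, where $f$ vanishes. Let $\nu_0,\rho_0,\Pi_0$ refer to $\cD_0$.

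For a quadrant $A=\{v\ge z\}$ with $z\in R$, we have $f(A,v)=s(z)\one_A(v)$, so $\Pi_0(A)=s_0/2$. These quadrants determine signed measures on $R$. Therefore $\nu_0-\rho_0$, restricted to $R$, is a point mass $s_0/2$ at $(1,1)$. Outside $R$ we have $\nu_0=0$. It follows that $\Pi_0(A)\le s_0/2$ for every up-set, with equality for every nonempty up-set $A\subseteq R$.

\emph{A random perturbation.} For $z\in R$, let $Q_z$ put mass $s_0/s(z)$ on $z$ and the rest on the origin. Let $\bar Q$ be the average of $Q_z$ over $z\sim L$. Inside $R$, the density of $\cD_0$ is at least $s_0/8$, and that of $\bar Q$ is at most $1/\vol(R)$. Hence $\cD_0\ge\kappa\bar Q$ for $\kappa=s_0\vol(R)/8\le1/4$.

Draw $z_1,\dots,z_N$ independently from $L$, and define the probability distribution
\[
\cD=(\cD_0-\kappa\bar Q)+\frac\kappa N\sum_{j\le N}Q_{z_j}.
\]
Under $\cD$ we have $\Pi(A)=\Pi_0(A)+\frac\kappa N\sum_jX_j(A)$, where $X_j(A)=\int f(A,\cdot)\,d(Q_{z_j}-\bar Q)$ has mean zero. Explicitly,
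\[
X_j(A)=s_0\big(\one_A(z_j)-L(A)\big)-Y_j(A),
\]
where $Y_j(A)$ is the centered version of
\[
\sum_{i=1}^2\int_0^1\frac{s_0}{s(z_j)}\,\one_{G_{i,t}}(z_j)\,dt,\qquad G_{i,t}=\{v:v_i\ge t,\ (t,v_{-i})\in A\}.
\]
Each $G_{i,t}$ is a product of two intervals. Such sets have bounded VC dimension, and the weight $s_0/s(z_j)$ is at most $1$. The standard VC bound therefore gives $\E\sup_A|\sum_{j\le r}Y_j(A)|\lesssim\sqrt r$ for every $r$.

Restricting to nonempty up-sets $A\subseteq R$ and applying Proposition~\ref{prop:matching}, we obtain, for all $N$ above a constant,
\begin{equation}\label{eq:oracle}
\E\,\opt\ge\frac{s_0}2+\Omega\Big(\frac{\sqrt N\log^{3/4}N}{N}\Big).
\end{equation}

\emph{What the learner can gain.} Generate each sample by first choosing a component of the mixture $\cD$. These choices are independent of $z_1,\dots,z_N$. Let $I$ be the set of indices $j$ for which $Q_{z_j}$ is chosen, so that $|I|\le n$. Given $I$, the output $\hat A$ is independent of the points $z_j$ with $j\notin I$. Their terms $X_j(\hat A)$ therefore have mean zero. By Proposition~\ref{prop:matching} and the bound on the $Y_j$,
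\begin{equation}\label{eq:learner}
\E\,\Pi(\hat A)\le\frac{s_0}2+\frac\kappa N\,\E\sup_A\sum_{j\in I}X_j(A)\le\frac{s_0}2+O\Big(\frac{\sqrt n\log^{3/4}n}{N}\Big).
\end{equation}
Take $N=Cn$ for a large constant $C$. Subtracting \eqref{eq:learner} from \eqref{eq:oracle} shows that the error, averaged over $\cD$, is $\Omega(n^{-1/2}\log^{3/4}n)$.
\end{proof}

\subsection{A Grid of Quantiles}

The matching upper bound uses the following consequence of Talagrand's ellipsoid theorem. It is the bound $\gamma_{1,2}(\mathcal L,d_2)<\infty$ from his proof of the Leighton--Shor theorem \cite[Chapter~4]{Tal14}.

\begin{proposition}\label{prop:ellipsoid}
Let $\mathcal L$ be the set of piecewise linear $1$-Lipschitz functions on $[0,1]$ that vanish at both ends. There are successively finer partitions $\cP_0,\cP_1,\dots$ of $\mathcal L$, with $|\cP_0|=1$ and $|\cP_j|\le2^{2^j}$, such that
\[
\sup_{\varphi\in\mathcal L}\sum_{j\ge0}\big(2^jd_j(\varphi)\big)^2<\infty .
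\]
Here $d_j(\varphi)$ is the $L^2$ diameter of the part of $\cP_j$ containing $\varphi$.
\end{proposition}

\begin{theorem}\label{thm:two-upper}
There is a polynomial-time learner that uses $2n$ samples, $n\ge2$, and has error $O(n^{-1/2}\log^{3/4}n)$ on every distribution.
\end{theorem}
\begin{proof}
Let $m=\lceil\sqrt n\rceil$. Cut each axis at the multiples of $1/m$ and at every $\lceil n/m\rceil$-th order statistic of the first $n$ samples. The \emph{pieces} of an axis are the cut points and the open intervals between them. A \emph{cell} is a product of two pieces.

Let $\cA$ be the family of up-sets that are unions of cells. These correspond to lattice paths, so $\log|\cA|\lesssim m$. The learner maximizes $\Pi_n$ over $\cA$ using the remaining $n$ samples. As $\Pi_n$ is additive over cells, dynamic programming does this in polynomial time.

\emph{Approximation.} Let $\omega$ be the largest marginal probability of an open piece. Each open piece contains at most $n/m$ of the first $n$ samples. The Dvoretzky--Kiefer--Wolfowitz inequality then gives $\E\,\omega\lesssim n^{-1/2}$.

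For an up-set $A$, let $B\in\cA$ be the union of the cells that meet $A$. Let $p$ be the price of agent $1$ under $A$, and let $y$ lie in a piece $I$ of the second axis. Pieces have length at most $1/m$, so
\[
\{t:(t,y)\in B\setminus A\}\subseteq\big[\inf\nolimits_Ip-1/m,\ p(y)\big].
\]
The oscillation of $p$ is zero on a single point, and its oscillations on the open pieces sum to at most $1$. By \eqref{eq:section}, $\rho_1(B\setminus A)\le1/m+\omega$, and the same holds for $\rho_2$. Lemma~\ref{lem:variance} now gives $\min_{\cA}\gap\le2/m+2\omega$.

\emph{A hierarchy.} Condition on the first $n$ samples. Give a piece $I$ of axis $i$ the width $\lambda_i(I)=|I|+\Prob(v_i\in I)$. By \eqref{eq:section},
\[
\rho(I\times I')\le|I|\,\Prob(v_2\in I')+\Prob(v_1\in I)\,|I'|\le\lambda_1(I)\lambda_2(I').
\]
Lay out the pieces in order with these widths. This redraws the grid in the square $[0,2]^2$ so that area dominates $\rho$. Each $A\in\cA$ becomes the region above a staircase from $(0,2)$ to $(2,0)$. The change of variables
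\[
(a,b)\mapsto\big((a-b+2)/4,\ (a+b-2)/4\big)
\]
turns this staircase into the graph of a function $\varphi_A\in\mathcal L$. Consequently,
\[
\rho(A\triangle B)\le8\|\varphi_A-\varphi_B\|_1\le8\|\varphi_A-\varphi_B\|_2 .
\]

Let $J\ge1$ be least with $2^J\ge\log|\cA|$. For $j<J$, partition $\cA$ according to the part of $\varphi_A$ in the $j$-th partition of Proposition~\ref{prop:ellipsoid}. End with singletons, and take $H_j=2^j$. This hierarchy has size $H\lesssim m$. By H\"older's inequality, its length is
\[
\Gamma\lesssim\max_A\sum_{j<J}\big(2^jd_j(\varphi_A)\big)^{1/2}\le J^{3/4}\max_A\Big(\sum_j\big(2^jd_j(\varphi_A)\big)^2\Big)^{1/4}\lesssim\log^{3/4}n .
\]
Theorem~\ref{thm:meta} bounds the error by $O(1/m+\E\,\omega+\Gamma/\sqrt n+m/n)=O(n^{-1/2}\log^{3/4}n)$.
\end{proof}

In the online problem of \cite{ABDF24,DDFS25}, the broker proposes a mechanism in each of $T$ rounds and then observes a fresh sample. The regret is $T\cdot\opt$ minus the broker's total expected profit.

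\begin{corollary}\label{cor:regret}
For bilateral trade and for joint ads with i.i.d.\ valuations, the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$.
\end{corollary}
\begin{proof}
For the upper bound, run the learner of Theorem~\ref{thm:two-upper} on the past samples in every round, and sum the errors. For the lower bound, simulate an online algorithm on $T$ samples and output the mechanism of a uniformly random round. The error of this learner is the regret divided by $T$, so Theorem~\ref{thm:two-lower} applies.
\end{proof}

\section{General Markets}

We first show that trades are the only learnable markets. We then give an efficient private learner for all markets, against a benchmark that excludes the hard instances.

\subsection{No Other Market Is Learnable}

\begin{theorem}\label{thm:impossible}
If a market is not a $k$-party trade, there are $\alpha,\sigma>0$ such that no learner, with any number of samples, is $\alpha$-optimal for $\sigma$-smooth distributions.
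\end{theorem}
\begin{proof}
The affine functions $s_S$, $S\in\cF$, are distinct, and one of them is positive near $(1,\dots,1)$. So there are a nonempty $S\in\cF$, a number $\gamma>0$ and a box $z+[0,2\gamma]^k\subseteq[0,1]^k$ on which $s_S$ exceeds the surplus of every other feasible set by at least $\gamma$.

We choose a fallback set $S'\in\cF$ and two agents $a,b$. If $S\ne[k]$, take $S'=\emptyset$, $a\in S$ and $b\notin S$. If $S=[k]$, the market has a nonempty proper feasible set $S'$; take $a\notin S'$ and $b\in S'$. In both cases $S'\subseteq S$, $a\in S\setminus S'$ and $b\notin S\setminus S'$.

\emph{The distributions.} Fix a sample size $n\ge1$ and let $\kappa=\gamma/(8k)$. Split $[z_b,z_b+\kappa]$ into $2n$ equal intervals, and give each an independent fair bit. Let $\xi(v_b)$ be the bit of the interval containing $v_b$, or $0$ if there is none. Set $\tau_i=z_i$ for $i\ne a$, and $\tau_a=z_a+\gamma\,\xi(v_b)$. Let $v_i=\tau_i+u_i$, where the $u_i$ are independent and uniform on $[0,\kappa]$. This distribution is $\kappa^k$-smooth.

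\emph{Knowing the bits.} Serve $S$ if all its members have $v_i\ge\tau_i$. Otherwise serve $S'$ if all its members do, and otherwise serve nobody. A member of $S'$ is served exactly when all of $S'$ meet their constant thresholds. A member of $S\setminus S'$ is not $b$, so her bid changes no threshold. The rule is therefore a mechanism. On the support it always serves $S$ and leaves each agent a rent of at most $\kappa$. Hence $\opt\ge\E\,s_S(v)-\gamma/8$.

\emph{Not knowing the bits.} For any mechanism $x$ and any $v$ in the box, \eqref{eq:profit} gives
\[
s_S(v)-\prof(x,v)\ge\gamma\,(1-x_a(v))+\int_0^{v_a}x_a(t,v_{-a})\,dt\ge0 .
\]
Let $v^0$ and $v^1$ agree except that $v^1_a=v^0_a+\gamma$. The rent of $a$ at $v^1$ is at least $\gamma\,x_a(v^0)$. So the shortfalls $s_S-\prof$ at $v^0$ and at $v^1$ sum to at least $\gamma$.

With probability at least $1/2$, a fresh $v_b$ falls in an interval that contains no sample. Its bit is then fair and independent of the learner's output. The expected shortfall is thus at least $\gamma/4$, and the error, averaged over the bits, is at least $\gamma/8$.
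\end{proof}

\subsection{A Computationally Efficient $\eps$-private Algorithm}

Call a mechanism \emph{sign-monotone} if, for all $i$ and $j$, the function $x_i$ is either nondecreasing in $v_j$ everywhere or nonincreasing in $v_j$ everywhere. Examples are second-price auctions with reserves, Myerson's single-item auction for independent values, and all mechanisms for $k$-party trades.

\begin{theorem}\label{thm:general}
Fix any market, and let $\alpha\le1/2$ and $\sigma,\eps\in(0,1]$. Put $\Lambda=1$ if $k\ge3$, and $\Lambda=\log(2/(\sigma\alpha))$ if $k=2$. There is a polynomial-time $\eps$-private learner that uses
\[
O\big(\Lambda^2\,\eps^{-1}\sigma^{-(k-1)}\alpha^{-k}\big)
\]
samples and, on every $\sigma$-smooth distribution, has expected profit within $\alpha$ of that of every sign-monotone mechanism.
\end{theorem}
\begin{proof}
It suffices to obtain error $O(\alpha)$. Let $m=2^J\in[1/(\sigma\alpha),2/(\sigma\alpha))$, and call the dyadic cubes of level $J$ in $[0,1]^k$ \emph{cells}. Define
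\[
e_i(E,v)=(v_i-c_i)\one_E(v)-\int_0^{v_i}\one_E(t,v_{-i})\,dt .
\]
As a signed measure in $E$, this has total variation at most $2$. By smoothness, its expected variation on a set $E$ is at most $2\vol(E)/\sigma$. Also, $\prof(x,v)=\sum_i\int x_i\,de_i(\cdot,v)$.

\emph{The algorithm.} For each agent $i$ and cell $Q$, let $\theta_{i,Q}$ be the sum of $e_i(Q,v)$ over the sample, plus independent Laplace noise of scale $4k/\eps$. The vector of sums has $\ell_1$-sensitivity at most $4k$, so $\theta$ is $\eps$-private \cite{DMNS06}. Output a sign-monotone mechanism, constant on cells, that maximizes $\sum_{i,Q}\theta_{i,Q}\,x_i(Q)$. This takes one linear program of size $O(m^k)$ for each of at most $2^{k^2}$ sign patterns.

\emph{Discretization.} Given a sign-monotone $x$, replace it on each cell by its value at the center. The result is again a sign-monotone mechanism. By \eqref{eq:osc}, each $x_i$ changes by at most $k/m$ in $L^1$. The expected profit therefore changes by at most $2k^2/(\sigma m)\lesssim\alpha$.

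\emph{Estimation.} Each cellwise constant $x_i$ is an average of the indicators of its superlevel sets. These are up-sets of cells once some axes are reversed. It is therefore enough to show, for each $i$ and each orientation of the axes, that
\begin{equation}\label{eq:uniform}
\E\max_{A\in\cA}\Big|\frac1n\sum_{Q\subseteq A}\theta_{i,Q}-\E_v\,e_i(A,v)\Big|\lesssim\alpha,
\end{equation}
where $\cA$ is the family of up-sets of cells in that orientation.

For $A\in\cA$, let $A^j$ be the union of the cubes of level $j$ that meet $A$. On each diagonal, every cube of $A^j$ except the first lies inside $A$. Hence $\vol(A^j\setminus A)\le k2^{-j}$. Moreover, $A^{j+1}$ is determined by $A^j$ and $O(2^{j(k-1)})$ further bits. Grouping the sets by $A^j$ for $j\ge1$ gives a hierarchy for the distance $\vol(A\triangle B)$, with
\[
H_j=C2^{j(k-1)},\qquad \Delta_j\lesssim2^{-j},\qquad \Gamma\lesssim\Lambda\,m^{(k-2)/2}.
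\]

We apply Lemma~\ref{lem:chaining} with $g=0$ and $A_0=\emptyset$ to both signs of the two sources of error in \eqref{eq:uniform}. For the sampling error, Bernstein's inequality gives the hypothesis with $\dist(A,B)=\vol(A\triangle B)/\sigma$. This contributes
\[
O\Big(\Lambda\sqrt{m^{k-2}/(\sigma n)}+m^{k-1}/n\Big).
\]
For the noise, let $Z(A)$ be $\eps/m^k$ times the total noise in $A$. Bernstein's inequality for Laplace variables gives the hypothesis with $\dist(A,B)=\vol(A\triangle B)$ and with $m^k$ in place of $n$. So $\E\max_A|Z(A)|\lesssim\Lambda/m$, which contributes $O(\Lambda m^{k-1}/(\eps n))$.

Both contributions are $O(\alpha)$ for $n\ge\Lambda^2m^{k-1}/(\eps\alpha)$. This proves \eqref{eq:uniform}.
\end{proof}

For $k\ge3$, Theorem~\ref{thm:k-lower} shows that the dependence on $\alpha$ and $\eps$ in Theorem~\ref{thm:general} cannot be improved in general. Whether the remaining factor $1/\sigma$ can be removed in polynomial time is open.

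\appendix
\section{Missing Proof of Lemma~\ref{lem:chaining}}\label{app:chaining}

In each part of each partition, choose a representative that minimizes $g$, taking $A_0$ for $\cP_0$. Let $\pi_j(A)$ be the representative of the part of $\cP_j$ containing $A$. Then $\pi_0(A)=A_0$ and $\pi_J(A)=A$. Moreover,
\[
g(\pi_j(A))\le g(A),\qquad \dist\big(\pi_{j+1}(A),\pi_j(A)\big)\le\Delta_j(A).
\]
The pair $(\pi_{j+1}(A),\pi_j(A))$ is determined by a part of $\cP_{j+1}$, so it takes at most $e^{H_{j+1}}$ values.

Fix $t\ge1$, and apply the hypothesis to each such pair with $u=3tH_{j+1}$. Since $H_j\ge2^j$, the total failure probability is at most $\sum_{j\ge1}e^{-2tH_j}\le e^{-t}$. Outside the failure event, every $A\in\cA$ satisfies
\begin{align*}
Z(A)-Z(A_0)&\le\sum_{j<J}\left(K\sqrt{\frac{3tH_{j+1}\,(\Delta_j(A)+2g(A))}{n}}+\frac{3KtH_{j+1}}{n}\right)\\
&\le K\Gamma\sqrt{\frac{3t}{n}}+4K\sqrt{\frac{6tH\,g(A)}{n}}+\frac{6KtH}{n}.
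\end{align*}
Here we used $\sum_j\sqrt{H_j}\le4\sqrt H$ and $\sum_jH_j\le2H$. The middle term is at most $g(A)/2+48K^2tH/n$. Thus, with probability at least $1-e^{-t}$,
\[
\max_{A\in\cA}\big(Z(A)-Z(A_0)-g(A)/2\big)\le t\,(48K^2+6K)\Big(\frac{\Gamma}{\sqrt n}+\frac Hn\Big).
\]
Integrating over $t$ proves the lemma. \qed

\end{document}
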